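\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\bs}{\mathbf s}
\newcommand{\Hs}{\mathscr H}
\newcommand{\mt}{\otimes_{\mathbb C[z]}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{question}[theorem]{\bf Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title[Module Tensor Powers of Weighted Bergman Modules]
{Subnormality of Module Tensor Products and Powers of Weighted Bergman Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $s>0$, let $L^2_a(\mathbb D,w_s)$ be the weighted Bergman module in which
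$\|z^n\|^2=1/(sn+1)$. Anand and Chavan showed that the subnormality of a module
tensor product of two such modules is decided by the rightmost roots of a
polynomial. We treat $d$ factors. The root criterion holds for $d\le3$ and fails
for every $d\ge4$, when the subnormal parameters do not even form a semialgebraic
set. For tensor powers it holds again once $d$ is large: the $d$th power of
$L^2_a(\mathbb D,w_s)$ is subnormal if and only if $s\le s_d^*$, where
$s_d^*=3+(\gamma+o(1))d^{-2/3}$ and $\gamma\approx1.35$ is given in terms of the
first zero of the Airy function. Thus all powers are subnormal exactly when
$s\le2$, and all large powers exactly when $s\le3$. We also show that every
diagonal Hilbert module has a tensor product with some weighted Bergman module
that is not even $2$-hyponormal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa(z,w)=\sum_{n\ge0}a_n(z\overline w)^n$, with all $a_n>0$, be a
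diagonal kernel on the unit disc $\mathbb D$, and let $\Hs_\kappa$ be its
reproducing kernel Hilbert space, so that $\|z^n\|^2=1/a_n$. When the
multiplication operator $\mathscr M_z$ is bounded, $\Hs_\kappa$ is a Hilbert
module over $\mathbb C[z]$. We call it {\it subnormal}, {\it hyponormal} or
{\it $2$-hyponormal} according as $\mathscr M_z$ is. If $a_{n+1}/a_n\to1$, then by
Berger's theorem \cite{Co} the module is subnormal exactly when $\{1/a_n\}$ is a
{\it Hausdorff moment sequence}, that is, the moment sequence of a positive
measure on $[0,1]$. Following Salinas \cite[Corollary 3.6]{Sa}, we identify the
module tensor product $\Hs_{\kappa_1}\mt\Hs_{\kappa_2}$ with
$\Hs_{\kappa_1\kappa_2}$.

\begin{example}
For $s>0$, the Bergman space $L^2_a(\mathbb D,w_s)$ of the weight
$w_s(z)=\frac1{s\pi}|z|^{2(1-s)/s}$ is a subnormal module. With $x=z\overline w$,
its kernel is
\[
\kappa_s=\frac{1+(s-1)x}{(1-x)^2}=\frac1{1-x}\Big(1+\frac{sx}{1-x}\Big).
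\]
For $d\ge2$ and $\bs=(s_1,\dots,s_d)\in(0,\infty)^d$, put
\[
\Hs_\bs=L^2_a(\mathbb D,w_{s_1})\mt\cdots\mt L^2_a(\mathbb D,w_{s_d}).
\]
We write $\Hs_s^{(d)}$ when all the $s_j$ equal $s$. Expanding
$\kappa_{s_1}\cdots\kappa_{s_d}$ shows that $\|z^n\|^2=1/p(n)$ in $\Hs_\bs$, where
\begin{equation}\label{pq}
p(z)=\frac{(z+1)_{d-1}}{(d-1)!}\,q(z),\qquad
q(z)=\sum_{k=0}^d e_k(\bs)\,\frac{z(z-1)\cdots(z-k+1)}{(d)_k}.
\end{equation}
Here $e_k$ is the $k$th elementary symmetric polynomial and
$(a)_k=a(a+1)\cdots(a+k-1)$.
\end{example}

Salinas \cite[Remark 3.7]{Sa} asked whether module tensor products preserve
subnormality. They do preserve hyponormality, by a theorem of Badri and Szeptycki
\cite{BS}. Anand and Chavan \cite[Theorem 1.5]{AC} answered the question
negatively by proving that, for $d=2$, the module $\Hs_\bs$ is subnormal if and
only if $p$ satisfies the following {\it root criterion}:
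\begin{equation}\tag{R}
\text{the largest real part of a root of $p$ is negative and is itself a root of $p$.}
\end{equation}
They converted (R) into polynomial inequalities in $s_1,s_2$. Reza and Zhang
\cite{RZ} then determined when $\{1/p(n)\}$ is a Hausdorff moment sequence for all
real polynomials of degree at most $4$ and for some of degree $5$. Answering a
question of Misra, they also found a subnormal module whose product with the Hardy
module is not subnormal. A related problem for quotient modules is studied in
\cite{ABCS}. Our polynomial $p$ has degree $2d-1$, so these classifications do not
reach $d\ge4$.

\begin{question}
Does the root criterion decide the subnormality of $\Hs_\bs$ for any number of
factors? Which tensor powers $\Hs_s^{(d)}$ are subnormal?
\end{question}

The first part has the following answer. Recall that a set is {\it semialgebraic}
if it is a finite Boolean combination of sets defined by polynomial inequalities.

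\begin{theorem}\label{thmA}
Let $d\ge2$ and $\bs\in(0,\infty)^d$.
\begin{enumerate}
\item If $\Hs_\bs$ is subnormal, then {\rm(R)} holds.
\item If $d\le3$ and {\rm(R)} holds, then $\Hs_\bs$ is subnormal.
\item If $s_j\le2$ for all $j$, then $\Hs_\bs$ is subnormal.
\item For every $d\ge4$, there are $\bs$ for which {\rm(R)} holds but $\Hs_\bs$ is
not subnormal. Moreover, $\{\bs:\Hs_\bs\text{ is subnormal}\}$ is not semialgebraic.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are close to results of \cite{RZ}. Part (4) shows that no
description by polynomial inequalities, like that of \cite{AC}, exists for four or
more factors. Our main result is that the root criterion is nevertheless valid for
all large tensor powers, and that it amounts to a single threshold. Let
$-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function, and put
\[
\gamma=20^{1/3}\,\omega_1\sin\big(\tfrac23\arctan\tfrac13\big)\approx1.35 .
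\]

\begin{theorem}\label{thmB}
There are an integer $d_0$ and numbers
\[
s_d^*=3+(\gamma+o(1))\,d^{-2/3}\qquad(d\to\infty)
\]
such that, for all $d\ge d_0$ and all $s>0$, the following are equivalent:
\begin{enumerate}
\item $\Hs_s^{(d)}$ is subnormal;
\item the root criterion {\rm(R)} holds;
\item $s\le s_d^*$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro}
Let $s>0$.
\begin{enumerate}
\item $\Hs_s^{(d)}$ is subnormal for every $d\ge2$ if and only if $s\le2$.
\item If $s\le3$, then $\Hs_s^{(d)}$ is subnormal for all large $d$. If $s>3$, it
is subnormal for only finitely many $d$.
\item If $s\ge6$, then $\Hs_s^{(d)}$ is subnormal for no $d\ge2$.
\end{enumerate}
\end{corollary}

\begin{example}
Subnormality can be lost and then regained. Let $2<s\le7/3$. The square
$\Hs_s^{(2)}$ is not subnormal. For $d=3$, inequality \eqref{schur} below shows
that the roots of $q$ have real part at most $(2s-7)/s\le-1$. Hence the cube is
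subnormal by Theorem \ref{thmA}(2), and so are all large powers.
\end{example}

\begin{remark}
Our proof gives no numerical value for $d_0$. We do not know whether (R) is
sufficient for the powers with $4\le d<d_0$ and $2<s<6$.
\end{remark}

The last result answers Misra's question with any diagonal module in place of the
Hardy module. In view of \cite{BS}, ``$2$-hyponormal'' cannot be replaced in it by
``hyponormal''.

\begin{theorem}\label{thmC}
For every diagonal Hilbert module $\Hs_\kappa$ there is a polynomial $w$, strictly
positive on $[0,1]$, such that $\Hs_\kappa\mt L^2_a(\mathbb D,w(|z|^2))$ is not
$2$-hyponormal. In particular, this product is not subnormal.
\end{theorem}

The three theorems are proved in the next three sections.

\section{Proof of Theorem \ref{thmA}}

Let $P$ be a nonconstant real polynomial with positive leading coefficient. For
large $\re z$ we have $1/P(z)=\int_0^\infty e^{-zt}W_P(t)\,dt$, where $W_P$ is a
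positive multiple of the convolution of the functions $e^{\rho t}$ over the roots
$\rho$ of $P$. Roots are always counted with multiplicity. Call $P$
{\it admissible} if $W_P\ge0$. Real linear polynomials are admissible, and so are
products of admissible polynomials. The following lemma collects known facts; see
\cite{AC,RZ} for (1) and (2).

\begin{lemma}\label{basic}
Let $P$ be as above.
\begin{enumerate}
\item Suppose that $P(n)>0$ for all integers $n\ge0$. Then $\{1/P(n)\}$ is a
Hausdorff moment sequence if and only if $P$ is admissible and its roots have
negative real part. In that case $P$ satisfies {\rm(R)}.
\item If $a$ is real, $\rho$ is not real and $\re\rho\le a$, then
$(z-a)(z-\rho)(z-\overline\rho)$ is admissible.
\item If $\sum_{P(\rho)=0}e^{\rho t}\ge0$ for all $t>0$, then $P$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sufficiency follows by substituting $x=e^{-t}$. Conversely, let $\nu$ be a
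representing measure. For large $n$, the measure $x^n\,d\nu$ and the image of
$e^{-nt}W_P(t)\,dt$ have the same moments, so they coincide. Hence $W_P$ is
nonnegative and integrable, and $P$ has no root with $\re z\ge0$. By Landau's
theorem \cite[Chapter II, Theorem 5b]{W}, the abscissa of convergence of the
Laplace transform of a nonnegative function is a singular point. It is therefore a
root of $P$, and no root lies to its right.

(2) With $\rho=\alpha+i\beta$, the reciprocal of the polynomial is
\[
\Big(1+\frac{a-\alpha}{z-a}\Big)\frac1{(z-\alpha)((z-\alpha)^2+\beta^2)}.
\]
The last factor is the Laplace transform of $e^{\alpha t}(1-\cos\beta t)/\beta^2$.

(3) On the real half-line to the right of the roots, $P'/P$ is completely
monotone. The function $f=1/P$ is positive there and satisfies $-f'=fP'/P$. By
Leibniz's rule and induction, $f$ is completely monotone. Bernstein's theorem
\cite[Chapter IV]{W} gives $W_P\ge0$.
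\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (1) follows from Lemma \ref{basic}(1). If $d\le3$, then $p$ has at most one
pair of non-real roots. Grouping this pair with the largest real root and using
Lemma \ref{basic}(2) proves (2).

For (3) we adapt an argument of Rodriguez-Villegas \cite{RV}. Put
$c_j=s_j-1\in(-1,1]$. For $0\le k\le d$, the $n$th Taylor coefficient of
$(1-x)^{-2d}\prod_{j\le k}(1+c_jx)$ is $(n+1)_{2d-k-1}\,q_k(n)$, where $q_0$ is a
positive constant and
\[
q_{k+1}(z)=(z+2d-k-1)\,q_k(z)+c_{k+1}\,z\,q_k(z-1).
\]
We claim that $q_k$ has no root with $\re z>-d+k/2$. Assume this for $k$, and let
$\re z>-d+(k+1)/2$. Then $|z+2d-k-1|>|z|$, and $|z-\rho|>|z-1-\rho|$ for every root
$\rho$ of $q_k$. Hence $q_{k+1}(z)\ne0$, which proves the claim. Thus the roots of
$q$ have real part at most $-d/2$. There are at most $\lfloor d/2\rfloor$ non-real
pairs, and we group them with distinct members of the list
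$-1,\dots,-\lfloor d/2\rfloor$ of roots of $(z+1)_{d-1}$. Lemma \ref{basic} now
gives (3).

For (4), we first show that every real polynomial $q$ of degree $d$ with $q(0)=1$
that is close enough to $(z+1)^d$ arises from some $\bs$ through \eqref{pq}. The
identity
\[
\sum_{n\ge0}\binom{n+d-1}{n}q(n)x^n=(1-x)^{-d}E\Big(\frac x{1-x}\Big)
\]
defines a linear bijection $q\leftrightarrow E$ of the real polynomials of degree
at most $d$, with $E(0)=q(0)$. In \eqref{pq} we have $E(y)=\prod(1+s_jy)$. For
$q=(z+1)^d$ the left side is $f_d$, where $f_0=(1-x)^{-d}$ and $f_{k+1}=(xf_k)'$.
Each $xf_k$ vanishes at $0$ and at $-\infty$. By Rolle's theorem and induction,
$f_k$ has at least $k$ distinct negative zeros. So $E$ has $d$ simple roots in
$(-1,0)$. This property persists under small real perturbations, as required.

Consequently, if $\eta,\epsilon>0$ are small, then for every $\lambda\in(0,1)$
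there is an $\bs$ for which $q$ is a positive multiple of
\begin{equation}\label{curve}
(z+1+\eta)^{d-4}\big((z+1)^2+\epsilon^2\big)\big((z+1)^2+\lambda^2\epsilon^2\big).
\end{equation}
All these $\bs$ satisfy (R). Fix $\eta$. We claim that, for a small enough fixed
$\epsilon$, the module $\Hs_\bs$ is subnormal if and only if $1/\lambda$ is an
integer. (For five roots on a vertical line, this resonance was found in
\cite{RZ}. Here it has to survive the other $2d-6$ roots.)

Partial fractions show that $e^tW_p(t)$ is a positive multiple of
\[
\int_0^t v(t-x)\varphi(x)\,dx,\qquad
v(t)=\frac{1-\cos\lambda\epsilon t}{\lambda^2}-(1-\cos\epsilon t).
\]
Here $\varphi$ is the convolution of the probability densities $re^{-rx}$, with
$-1-r$ running over the real roots of $p$ less than $-1$. It does not depend on
$\epsilon$ or $\lambda$. Fix $\epsilon$ so small that
\[
\psi(x)=\tfrac12\epsilon^2x^2+\epsilon x-\tfrac32
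\quad\text{satisfies}\quad\int_0^\infty\psi\varphi<0 .
\]
If $1/\lambda=k$ is an integer, then $v\ge0$ because $|\sin ku|\le k|\sin u|$.
Otherwise some multiple $j/\lambda$, $j\ge1$, lies in $[1/3,2/3]$ modulo $1$. Put
$t_0=2\pi j/(\lambda\epsilon)$, so that $\cos\epsilon t_0\le-1/2$. Then
$v(t_0-x)\le\psi(x)$ for $0\le x\le t_0$, and $\psi(x)>0$ for $x\ge t_0$. Hence
$W_p(t_0)<0$. This proves the claim.

If the subnormal parameters formed a semialgebraic set, the Tarski--Seidenberg
theorem would make the set of corresponding $\lambda$ in \eqref{curve} a finite
union of points and intervals. But that set is $\{1/2,1/3,1/4,\dots\}$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

By Theorem \ref{thmA}(3) we may assume that $s\ge2$. Put
\[
c=s-1,\qquad\sigma=d^{1/3},\qquad x_s=\frac{(s-3)d}s,\qquad
T(t)=\sum_{q(\rho)=0}e^{\rho t}.
\]
The plan is to locate the rightmost pair of roots of $q$, group it with the root
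$-1$ of $p$, and apply Lemma \ref{basic}(3) to the remaining roots.

Define polynomials $M_k$ by
\[
\sum_{k\ge0}\frac{(d)_k}{k!}M_k(z)x^k=(1-x)^{-d-z}(1+cx)^z,
\quad\text{so that}\quad M_k(z)={}_2F_1(-k,-z;d;s).
\]
Then $q=M_d$. These are Meixner polynomials with parameters outside the range of
orthogonality; Airy asymptotics inside that range can be found in \cite{WW}.
Differentiating the generating function in $x$ gives
\begin{align}
(k+d)M_{k+1}(z)&=\big(sz+d-(s-2)k\big)M_k(z)+ckM_{k-1}(z),\label{r1}\\
(z+d)M_k(z+1)&=(z+d+k)M_k(z)+ckM_{k-1}(z).\label{r2}
\end{align}
Since $M_k(n)=M_n(k)$ for integers $k,n\ge0$, relation \eqref{r1} also gives
\begin{equation}\label{r3}
(z+d)q(z+1)=L(z)q(z)+cz\,q(z-1),\qquad L(z)=(s+1)d-(s-2)z .
\end{equation}

For $0\le j\le d$, put $b_j=\sqrt{(d-j)(2d-j-1)}$, and put $b=\sqrt2\,d$. Then
\begin{equation}\label{bj}
b_j\le b,\qquad b_j=b-\frac{3j}{2\sqrt2}+O(1)\quad\text{for }j=O(\sigma).
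\end{equation}
Let $B$ be the real symmetric tridiagonal $d\times d$ matrix with zero diagonal and
$B_{j,j+1}=b_j$, and let
\[
A_\mu=-\mu\operatorname{diag}(1,\dots,d)+iB .
\]
Take $\mu=\mu(s)=(s-2)/\sqrt c$ and $z=x_s+\lambda\sqrt c/s$. By \eqref{r1},
$c^{-k/2}(d)_kM_k(z)$ is the lower right $k\times k$ minor of $\lambda-A_\mu$. So
the roots of $q$ are the eigenvalues of
\[
J=x_sI+\frac{\sqrt c}s\,A_{\mu(s)} .
\]
In an orthonormal basis that triangularizes $J$, the numbers $\re\rho$ are the
diagonal entries of $(J+J^*)/2$. By Jensen's inequality, for $t\ge0$,
\begin{equation}\label{schur}
\re\rho\le x_s-\frac{s-2}s,\qquad
\sum_{q(\rho)=0}e^{t\re\rho}\le\sum_{j=1}^de^{t(x_s-(s-2)j/s)}.
\end{equation}
The sum of the roots is $\operatorname{tr}J=\frac d{2s}\big((s-4)(d-1)-2\big)$.
Hence
\begin{equation}\label{six}
\text{(R) fails whenever $s\ge6$ and $d\ge2$.}
\end{equation}

\begin{lemma}\label{edge}
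There are a constant $c_1>0$ and a continuous positive function $g$ on $[5/2,6]$,
with $g(3)=\gamma/3$, such that the following holds for large $d$, uniformly in
$s\in[5/2,6]$. The polynomial $q$ has a simple non-real root $\rho_1(s)$, smooth
in $s$, with
\[
\re\rho_1(s)=x_s-(g(s)+o(1))\sigma,\qquad
\partial_s\re\rho_1(s)=3d/s^2+O(\sigma).
\]
Every root $\rho\ne\rho_1,\overline{\rho_1}$ of $q$ satisfies
$\re\rho\le\re\rho_1-c_1\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal I=\mu([5/2,6])$, a compact interval in $(0,\infty)$. The eigenvalue
equation for $A_\mu$ is
\begin{equation}\label{eig}
i(b_jv_{j+1}+b_{j-1}v_{j-1})=(\lambda+\mu j)v_j\qquad(1\le j\le d),
\end{equation}
with $v_0=0$. Note that $b_d=0$.

\smallskip
{\it Step 1. Fix $C_1>0$. If $\mu\in\mathcal I$ and $\lambda$ is an eigenvalue
with $\re\lambda\ge-C_1\sigma$ and $\im\lambda\ge0$, then
$\lambda=2ib+O(\sigma)$.}

For a unit eigenvector $v$ we have $\re\lambda=-\mu\sum j|v_j|^2$ and
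$\im\lambda=\langle Bv,v\rangle=2b\cos\theta$ for some $\theta\in[0,\pi/2]$. It
suffices to show that $\theta=O(1/\sigma)$. Suppose instead that
$\sigma\theta\to\infty$ along a sequence. Fix $K>8C_1/\min\mathcal I$, and let
$N=\lceil K\sigma\rceil$ and $m=\max_{j\le N}|v_j|$. By \eqref{bj} and
\eqref{eig},
\[
f_j:=v_{j+1}+v_{j-1}-2\cos\theta\,v_j=O(m\sigma^{-2})\qquad(1\le j<N).
\]
Therefore, for $j\le N$,
\[
v_j\sin\theta=v_1\sin j\theta+\sum_{k<j}f_k\sin(j-k)\theta
=v_1\sin j\theta+o(m\sin\theta).
\]
This gives first $m\sin\theta\le2|v_1|$, and then
$v_j=v_1(\sin j\theta+o(1))/\sin\theta$ uniformly in $j\le N$. Also
$\sum_{j\le n}\sin^2j\theta=n/2+O(1/\theta)=n/2+o(\sigma)$. It follows that
$\sum_{j\le N/4}|v_j|^2\le1/4+o(1)$. Hence $\sum j|v_j|^2\ge K\sigma/8$, which
contradicts $\re\lambda\ge-C_1\sigma$.

\smallskip
{\it Step 2. The scaling limit.} Write $\lambda=2ib+\sigma\zeta$, and let
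$(\zeta,\mu)$ range over a compact subset of $\mathbb C\times\{\re\mu>0\}$. Solve
\eqref{eig} downwards from $v_d=1$, without imposing $v_0=0$. Then
$v_0=\det(\lambda-A_\mu)/\prod_{j=0}^{d-1}(ib_j)$. Choose $K>0$ such that
$\re(\zeta+\mu\xi)\ge1$ for all $\xi\ge K$, and put $N=\lceil K\sigma\rceil$.
Multiply \eqref{eig} by $\overline{v_j}$, sum over $j>N$ and take real parts. The
left side becomes $\re\big(ib_Nv_N\overline{(v_{N+1}-v_N)}\big)$, so
\begin{equation}\label{energy}
\frac1\sigma\sum_{j>N}|v_j|^2\le\sqrt2\,|v_N|\cdot\sigma|v_{N+1}-v_N| .
\end{equation}
In particular $v_N\ne0$. Put $\alpha=\frac32-\frac{i\mu}{\sqrt2}$, so that
$-\pi<\arg\alpha<0$, and let
\[
Y(\xi)=\Ai\big(\alpha^{1/3}\xi-i\alpha^{-2/3}\zeta/\sqrt2\big).
\]
Since $|\arg\alpha^{1/3}|<\pi/3$, the multiples of $Y$ are the only solutions of
\begin{equation}\label{ode}
y''=(\alpha\xi-i\zeta/\sqrt2)\,y
\end{equation}
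that are square integrable at $+\infty$. We claim that $Y(K)\neq0$ and that
$v_0/v_N\to Y(0)/Y(K)$ uniformly in $(\zeta,\mu)$.

It suffices to argue along sequences on which $(\zeta,\mu)$ converges. Rescale $v$
so that $|v_N|+\sigma|v_{N+1}-v_N|=1$, and put
$u_j=\sigma(b_j/b)(v_{j+1}-v_j)$. For $j=O(\sigma)$, \eqref{bj} and \eqref{eig}
give
\[
v_{j+1}-v_j=\frac{1+o(1)}\sigma\,u_j,\qquad
u_j-u_{j-1}=\frac1\sigma\Big(\alpha\frac j\sigma-\frac{i\zeta}{\sqrt2}+o(1)\Big)v_j .
\]
This is an Euler scheme of step $1/\sigma$ for \eqref{ode}. Pass to a subsequence
on which $(v_N,u_N)$ converges. By the discrete Gronwall inequality there is a
nonzero solution $y$ of \eqref{ode} with $v_j-y(j/\sigma)\to0$ and
$u_j-y'(j/\sigma)\to0$, uniformly on bounded ranges of $j/\sigma$. By
\eqref{energy}, $\int_K^\infty|y|^2\le\sqrt2|y(K)y'(K)|$. Hence $y(K)\ne0$ and $y$
is a multiple of $Y$. This proves the claim.

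\smallskip
{\it Step 3.} As a function of $\zeta$, $Y(0)$ has only the simple zeros
\[
\zeta_k(\mu)=-i\sqrt2\,\omega_k\alpha^{2/3},\qquad
\re\zeta_k=\sqrt2\,\omega_k\im\alpha^{2/3}<0 .
\]
By Hurwitz's theorem, for $\mu$ in a fixed complex neighbourhood of $\mathcal I$
there is a simple eigenvalue $\lambda_1(\mu)=2ib+\sigma(\zeta_1(\mu)+o(1))$, and
it is holomorphic in $\mu$. Cauchy's estimate gives $\lambda_1'=O(\sigma)$ on
$\mathcal I$. For $\mu\in\mathcal I$ the spectrum is invariant under conjugation.
Steps 1 and 2 therefore show that all eigenvalues other than
$\lambda_1,\overline{\lambda_1}$ have real part at most
$\sigma(\re\zeta_2(\mu)+o(1))$. The lemma follows with
\[
\rho_1(s)=x_s+\frac{\sqrt c}s\lambda_1(\mu(s)),\qquad
g(s)=-\frac{\sqrt c}s\re\zeta_1(\mu(s)).
\]
At $s=3$ we have $\alpha=(3-i)/2$, which gives $g(3)=\gamma/3$.
\end{proof}

The next two lemmas control $T(t)$ when $t$ is of order at most $1/d$, and from
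there up to order $1/\sigma$.

\begin{lemma}\label{short}
Suppose that $d\to\infty$, that $s$ tends to a point of $[2,3]$, and that
$dt\to\tau\in[0,\infty)$. Then $\frac1d\big(T(t)+\sum_{j=1}^{d-1}e^{-jt}\big)$ has
a positive limit.
\end{lemma}

\begin{proof}
Denote the limit of $s$ again by $s$, and for $0\le u\le1$ put
\[
\phi(u)=\frac{1-(s-2)u}s\ge\frac{1-u}3,\qquad
\chi(u)=\frac{2\sqrt{s-1}}s\sqrt{u(1+u)}\ge\frac{4u}3 .
\]
In row $j=d(1-u)$, the matrix $J/d$ has diagonal entry $-\phi(u)+o(1)$ and
off-diagonal entries $i\chi(u)/2+o(1)$. Expanding the trace over closed paths, as
in the Kac--Murdock--Szeg\H o theorem, gives for each fixed $n$
\[
\frac1d\operatorname{tr}(J/d)^n\to
\int_0^1\frac1\pi\int_0^\pi\big(-\phi(u)+i\chi(u)\cos\theta\big)^n\,d\theta\,du .
\]
Since $\|J/d\|$ is bounded, we may sum the exponential series. The limit in the
lemma is therefore
\[
F(\tau)=\int_0^1e^{-\tau u}\,du+\int_0^1e^{-\tau\phi(u)}J_0(\tau\chi(u))\,du,
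\]
where $J_0$ is the Bessel function. Clearly $F(0)=2$.

The successive local minima of $J_0$ on $(0,\infty)$ increase, and the first two
are $-0.4027\ldots$ and $-0.2497\ldots$. The second positive zero is
$5.520\ldots$; see \cite[Table 9.5]{AS}. Thus $J_0\ge-5/12$ everywhere, and
$J_0(x)\ge-1/4$ for $x\ge4\log4=5.545\ldots$. The latter bound applies when
$\tau u\ge3\log4$. For $\tau>0$ and $r=e^{-\tau/3}$ we obtain
\[
\tau F(\tau)\ge1-r^3-\tfrac34(1-r)-\tfrac12\big(\min(1,4r)-r\big).
\]
If $r\ge1/4$, the right side is $(1-r)(r+r^2-\frac14)>0$. If $r<1/4$, it is
$\frac14-\frac34r-r^3>0$.
\end{proof}

\begin{lemma}\label{middle}
Suppose that $d\to\infty$, $2\le s\le3+O(\sigma^{-2})$, $dt\to\infty$ and
$t=O(1/\sigma)$. Then $tT(t)\to0$.
\end{lemma}

\begin{proof}
Note that $-d/2\le x_s\le O(\sigma)$. It suffices to prove the conclusion along a
subsequence of any given sequence, so we assume that $s$ converges. Put
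\[
G(z)=\frac{(z+d)q(z+1)}{q(z)},\qquad
f_d(y)=d\Big(\frac{G'(z)}{G(z)}-\frac1{z+d}\Big)\Big|_{z=x_s+\sigma+iyd}.
\]
The expression in parentheses equals
$\sum_\rho\big(\frac1{z+1-\rho}-\frac1{z-\rho}\big)$, the Laplace transform of
$-(1-e^{-t})T(t)$. Since the roots are $O(d)$, there is a constant $C_0$ such that
$f_d(y)=O(y^{-2})$ for $|y|\ge C_0$. By inversion,
\[
(1-e^{-t})T(t)=-\frac{e^{(x_s+\sigma)t}}{2\pi}\int_{\mathbb R}e^{iytd}f_d(y)\,dy .
\]
The exponential in front is bounded, and $t\to0$. By the Riemann--Lebesgue lemma,
it suffices to show that a subsequence of $f_d$ converges in $L^1(\mathbb R)$.

For $\re z>x_s$, induction in \eqref{r1} shows that $\re(M_{k+1}/M_k)>0$ for
$0\le k<d$. By \eqref{r2}, $G=z+2d+cd\,M_{d-1}/M_d$, so $\re G\ge d$ in this half
plane. By \eqref{r3},
\begin{equation}\label{ric}
G(z-1)\big(G(z)-L(z)\big)=cz(z+d-1).
\end{equation}
Hence $G=O(d)$ when $\re z>x_s+1$ and $z=O(d)$. Put $h=(2G-L)/d$,
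$y_s=2\sqrt{2c}/s$ and $z_\pm=x_s\pm iy_sd$. Then \eqref{ric} becomes
\begin{equation}\label{square}
h^2=\Delta+E,
\end{equation}
where
\[
\Delta=\frac{s^2(z-z_+)(z-z_-)}{d^2},\qquad
E=\frac{4\big(G(z)-G(z-1)\big)\big(G(z)-L(z)\big)-4cz}{d^2}.
\]

Fix $z_0=x_s+\sigma+iyd$ with $|y|\le C_0$, and put $\delta=|\Delta(z_0)|^{1/2}$.
Thus $|y^2-y_s^2|\le\delta^2=O(1)$. For $1\le n\le10$, let $D_n$ be the disc with
centre $z_0$ and radius $2^{-n}\sigma$, let $D_n'$ be the concentric disc with
$3/4$ of that radius, and put
\[
m_n=\frac1d+\sup_{D_n}|h'| .
\]
The constants implied below do not depend on $d$ or $y$. On $D_1$ we have
$|\Delta|\asymp\delta^2$ and $|\Delta'|\lesssim1/d$. We also have
$|G'|\lesssim dm_n$ on $D_n$, and so $|E|\lesssim m_n$ on $D_n'$. Cauchy's
estimates and \eqref{square} give
\begin{equation}\label{boot}
m_1\lesssim\frac1\sigma,\qquad
m_{n+1}\lesssim\frac{\delta+\sqrt{m_n}}\sigma,\qquad
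\sup_{D_{n+1}}|E'|\lesssim\frac{m_n}\sigma .
\end{equation}
In particular $m_2\lesssim\delta/\sigma+\sigma^{-3/2}$.

Suppose first that $\delta\le\sigma^{-0.7}$. Then \eqref{boot} gives
$m_3\lesssim\sigma^{-1.7}$, so $|G'(z_0)|\lesssim\sigma^{1.3}$. The set of such $y$
has measure $O(\sigma^{-1.4})$. The integral of $|G'(z_0)|$ over this set therefore
tends to $0$.

Suppose next that $\delta>\sigma^{-0.7}$. Then $m_2=o(\delta^2)$, so
$|h|\asymp\delta$ on $D_3$. From $2hh'=\Delta'+E'$ we obtain
\[
m_{n+1}\lesssim\frac1{d\delta}+\sigma^{-0.3}m_n\qquad(n\ge2).
\]
Seven iterations, starting from $m_2\lesssim1/\sigma$, give
$m_9\lesssim1/(d\delta)$. Thus at $z_0$,
\begin{equation}\label{good}
|G'|\lesssim\frac1\delta\le|y^2-y_s^2|^{-1/2},\qquad
d\cdot h'=\frac{d\cdot\Delta'}{2h}+O\Big(\frac1{\sigma\delta^2}\Big).
\end{equation}

Since $|f_d|\lesssim1+|G'|$, the two cases show that the $f_d$ are uniformly
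integrable on $[-C_0,C_0]$. Consider a compact set of $y$ that avoids the limits of
$\pm y_s$; we may enlarge $C_0$ to contain it. There the functions
$y\mapsto h(z_0)$ are bounded, bounded away from $0$, and uniformly Lipschitz. By
the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges on
all such sets. By \eqref{good}, $d\cdot h'$ converges as well. Hence so do $G/d$,
$G'$ and $f_d$. Vitali's theorem and the bound $f_d=O(y^{-2})$ now give convergence
in $L^1(\mathbb R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{edge}, for large $d$ the function $\re\rho_1$ is strictly increasing
on $[5/2,6]$ and takes the value $-1$ at a unique point $s_d^*$. At this point
\[
(s_d^*-3)d/s_d^*=(g(s_d^*)+o(1))\sigma .
\]
Hence $s_d^*\to3$, and then $s_d^*=3+(\gamma+o(1))d^{-2/3}$.

If $s_d^*<s\le6$, the only rightmost roots of $p$ are $\rho_1$ and
$\overline{\rho_1}$, so (R) fails. Together with \eqref{six}, this shows that (2)
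implies (3). Theorem \ref{thmA}(1) shows that (1) implies (2). It remains to prove
subnormality for $2\le s\le s_d^*$ and large $d$.

In this range all roots of $p$ have real part at most $-1$. This follows from
\eqref{schur} if $s<5/2$ and from Lemma \ref{edge} otherwise. Put
\[
P=\begin{cases}p&\text{if }s<5/2,\\[2pt]
p\big/\big((z+1)(z-\rho_1)(z-\overline{\rho_1})\big)&\text{if }s\ge5/2,\end{cases}
\qquad S(t)=\sum_{P(\rho)=0}e^{\rho t}.
\]
By Lemma \ref{basic}, it suffices to show that $S(t)\ge0$ for all $t>0$. Observe
that $S(t)$ differs from $T(t)+\sum_{j=1}^{d-1}e^{-jt}$ by at most $3$.

Suppose that $S(t)<0$ along a sequence of triples $(d,s,t)$ with $d\to\infty$ and
$2\le s\le s_d^*$. After passing to a subsequence, $s$ converges to a point of
$[2,3]$ and one of the following cases holds.

(a) $dt$ converges. Then $S(t)/d$ has a positive limit by Lemma \ref{short}.

(b) $dt\to\infty$ and $\sigma t$ is bounded. Then $t\sum_{j=1}^{d-1}e^{-jt}\to1$,
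so $tS(t)\to1$ by Lemma \ref{middle}.

(c) $\sigma t\to\infty$. Let $\sum'$ denote summation over the roots of $q$ that
are retained in $P$. If $s\ge5/2$, these roots have real part at most
$-c_1\sigma$. Applying \eqref{schur} at time $1/\sigma$ and using
$x_s\le O(\sigma)$, we get
\[
{\sum}'e^{t\re\rho}\le e^{-c_1\sigma(t-1/\sigma)}\,{\sum}'e^{\re\rho/\sigma}
\lesssim\sigma e^{-c_1\sigma t}.
\]
If $s<5/2$, the left side is at most $de^{-dt/5}$, and the same final bound holds.
On the other hand, $\sum_{j=2}^{d-1}e^{-jt}\ge e^{-2t}/(2t)$. Since
$\sigma t\,e^{-(c_1\sigma-2)t}\to0$, we have $S(t)>0$ eventually.

Each case gives a contradiction, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Part (2) follows from Theorem \ref{thmB}, since $s_d^*\to3$ and $s_d^*>3$ for large
$d$. Part (3) follows from \eqref{six}. For (1), sufficiency is Theorem
\ref{thmA}(3). If $d=2$ and $2<s<6$, the roots of $q$ are non-real with real part
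$(s-6)/(2s)>-1$, so the square is not subnormal, as already shown in \cite{AC}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

We use Curto's criterion \cite[Theorem 4]{Cu}: a diagonal module with
$m_k=\|z^k\|^2$ is $2$-hyponormal if and only if the matrices
$(m_{n+i+j})_{i,j=0}^2$ are positive semidefinite for all $n\ge0$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Normalize $\kappa$ so that $a_0=1$. Put $\beta_k=1+2^{-k}$ and
\[
Q(t)=(t-1)^2(t-\tfrac12)^2=\sum_{i=0}^4Q_it^i .
\]
Then $\sum_iQ_i\beta_{n+i}=0$ for all $n$. Since
$\beta_k^2/\beta_{k-1}=1+4^{-k}+O(8^{-k})$, we have
\[
\Lambda_n:=\sum_iQ_i\,\frac{\beta_{n+i}^2}{\beta_{n+i-1}}
=4^{-n}Q(\tfrac14)+O(8^{-n}).
\]
Fix $n\ge1$ with $\Lambda_n>0$. For a positive measure $\nu$ on $[0,1]$ with
positive moments $\nu_k$, define
\[
m_k=\Big(\sum_{j=0}^k\frac{a_j}{\nu_{k-j}}\Big)^{-1}.
\]
If $\nu$ consists of unit masses at $\epsilon$ and $\epsilon/2$, then
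$\nu_k=\epsilon^k\beta_k$. For fixed $k\ge1$ this gives
\[
m_k=\epsilon^k\big(\beta_k-\epsilon a_1\beta_k^2/\beta_{k-1}+O(\epsilon^2)\big).
\]
Hence, for a small enough $\epsilon$, which we now fix,
\begin{equation}\label{neg}
\sum_iQ_i\,\epsilon^{-i}m_{n+i}=-\epsilon^{n+1}\big(a_1\Lambda_n+O(\epsilon)\big)<0 .
\end{equation}
The left side is the quadratic form of $(m_{n+i+j})_{i,j=0}^2$ at the coefficient
vector of $(t/\epsilon-1)(t/\epsilon-\frac12)$.

This expression depends continuously on $\nu_0,\dots,\nu_{n+4}$. The measures
$\pi w(t)\,dt$, with $w$ a strictly positive polynomial on $[0,1]$, are weak-$*$
dense among positive measures. So the left side of \eqref{neg} is negative for some
$\nu$ of this form. For that $\nu$, the numbers $\nu_k$ are the squared norms of
$z^k$ in $L^2_a(\mathbb D,w(|z|^2))$, and the $m_k$ are the squared norms in
$\Hs_\kappa\mt L^2_a(\mathbb D,w(|z|^2))$. By Curto's criterion, this module is not
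$2$-hyponormal.
\end{proof}

\end{document}
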